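# A short proof of the Coconeţ–Marcus theorems on group graded basic Morita equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coconeţ and Marcus proved that a group graded basic Morita equivalence between block extensions induces graded basic Morita equivalences at local levels. We show that the local bimodule is a multiplicity module of the given one. Its Morita property and the identification of the normalizers then both follow from one Mackey computation. The only other substantial ingredient is Dade's splitting theorem, of which we give an elementary proof. The same computation proves the other main result of Coconeţ and Marcus, their source algebra criterion. The residue field is arbitrary.

## 1. Statements and earlier work

### 1.1. Setting

Let $\mathcal O$ be a complete discrete valuation ring with residue field $k$ of characteristic $p$, or let $\mathcal O=k$. Representations are free of finite rank over the coefficient ring. We write $U\mid U'$ if $U$ is isomorphic to a direct summand of $U'$.

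Let $\omega:G\to\Gamma$ and $\omega':G'\to\Gamma$ be epimorphisms of finite groups with kernels $N$ and $N'$. Put
$$\ddot G=\{(g,g'):\omega(g)=\omega'(g')\}.$$
We regard $N$ and $N'$ as normal subgroups of $\ddot G$, so $\ddot G/N'=G$ and $\ddot G/N=G'$. Let $b$ and $b'$ be invariant blocks of $\mathcal ON$ and $\mathcal ON'$. Put $B=\mathcal ONb$ and $A=\mathcal OGb$, and define $B'$ and $A'$ likewise.

Let $M$ be an indecomposable $\mathcal O\ddot G$-module whose restriction to $N\times N'$ is a $(B,B')$-bimodule, projective on each side. Fix a vertex $\ddot P$ and a source $V$ of $M$. Let $\sigma:\ddot P\to P\le G$ and $\sigma':\ddot P\to P'\le G'$ be the two surjective projections. Put
$$S=\operatorname{End}_{\mathcal O}(V),\qquad E=\operatorname{End}_{\mathcal O}(M),\qquad \ddot M=\operatorname{Ind}_{\ddot G}^{G\times G'}M,$$
$$\hat B=\operatorname{End}_{B'}(M)=E^{N'},\qquad \hat A=\operatorname{End}_{A'}(\ddot M).$$
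We record two elementary observations.

**(M)** We have $\ddot M=M\otimes_{B'}A'$ and $\hat A=\bigoplus_{g\in G/N}g\hat B$. So $A\to\hat A$ is bijective if and only if $B\to\hat B$ is. If $M$ induces a Morita equivalence between $B$ and $B'$, then $\ddot M$ is also a progenerator, and it induces a graded Morita equivalence between $A$ and $A'$. This is due to Marcus [Ma].

**(H)** Let $Q\le G$ and let $j$ be a primitive idempotent of $\hat B^Q$. Then $jM$ is an indecomposable module for the preimage of $Q$ in $\ddot G$. By Higman's criterion, its vertices project onto the defect groups of $j$.

Choose an indecomposable summand $X$ of $\operatorname{Res}_{\ddot PN'}M$ with vertex $\ddot P$ and source $V$. It defines a point $\hat\gamma$ of $P$ on $\hat B$. By (H), $P_{\hat\gamma}$ is a defect pointed group of the $G$-algebra $\hat B$.

Put $Z=\ker\sigma$. Then $\operatorname{Ind}_{\ddot P}^{\ddot PN'}V=(V\otimes\mathcal ON')_Z$. Here $\ddot P$ acts diagonally, by conjugation on $\mathcal ON'$, and $N'$ acts on the right. The subscript denotes coinvariants for $z(v\otimes a)=zv\otimes za$. By Krull–Schmidt, there is a point $\gamma'$ of $P'$ on $B'$ such that
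$$X\mid (V\otimes i'B')_Z\qquad(i'\in\gamma').\tag{1}$$
This describes the points $\hat\gamma$ and $\gamma'$ of [CM, §3] in module language. Any such choice will do.

### 1.2. The local theorem

Suppose that $\ddot M$ induces a graded Morita equivalence which is *basic*, meaning that $V$ is an endopermutation module. This is the fourth of the equivalent defining conditions in [CM, §4], and the one needed to state the theorem.

Since $S$ has a stable basis with a fixed element, its Brauer quotients at subgroups of $\ddot P$ are all nonzero. But $V$ is projective over $\ker\sigma$ and $\ker\sigma'$, so $\sigma$ and $\sigma'$ are isomorphisms. We identify $B=\hat B$, and write $\gamma=\hat\gamma$ and $X=iM$ with $i\in\gamma$.

Let $Q_\delta\le P_\gamma$ be a local pointed group on $B$. Put
$$R=\sigma^{-1}(Q),\qquad Q'=\sigma'(R),\qquad C=C_N(Q),\qquad C'=C_{N'}(Q').$$
We need three further objects. Their existence and uniqueness are proved in §3 and §4.

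* $W$ is the indecomposable summand of $\operatorname{Res}_RV$ with vertex $R$.
* $V_Q$ is the $kN_{\ddot P}(R)$-module with $\operatorname{End}_k(V_Q)\cong S(R)$.
* $Q'_{\delta'}\le P'_{\gamma'}$ is the local pointed group such that, as $RN'$-modules,
$$jM\mid W\otimes j'B'\qquad(j\in\delta,\ j'\in\delta').\tag{2}$$

Condition (2) is the module form of the embedding $A_\delta\to\operatorname{End}_{\mathcal O}(W)\otimes A'_{\delta'}$ of [CM, 6.2].

Let $e$ and $e'$ be the blocks of $kC$ and $kC'$ determined by $\delta$ and $\delta'$. As in [CM], put $N_G^K(Q_\delta)=\{g\in N_G(Q_\delta):[g,Q]\le N\}$.

**Theorem A.** *Let $C\le H\le N_G(Q,e)$. Put $\ddot H=\{(g,g')\in N_{\ddot G}(R):g\in H\}$, and let $H'$ be the image of $\ddot H$ in $G'$.*

**(a)** *The group $\ddot H$ is the fibre product of $H$ and $H'$ along an isomorphism $H/C\cong H'/C'$. If $H$ is $N_G(Q,e)$, $N_G(Q_\delta)$ or $N_G^K(Q_\delta)$, then $H'$ is $N_{G'}(Q',e')$, $N_{G'}(Q'_{\delta'})$ or $N^K_{G'}(Q'_{\delta'})$, respectively.*

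**(b)** *There is an indecomposable $k\ddot H$-module $Y$ such that $\operatorname{Ind}_{\ddot H}^{H\times H'}Y$ induces a basic $H/C$-graded Morita equivalence between $kHe$ and $kH'e'$.*

**(c)** *Suppose that $Q\le T\le H$, that $T_\mu\le P_\gamma$, and that $T_{\operatorname{Br}_Q(\mu)}$ is a defect pointed group of the $H$-algebra $kCe$. Then $Y$ has vertex $\ddot T=\sigma^{-1}(T)$. It is the summand of $\operatorname{Ind}_{\ddot T}^{\ddot H}V_Q$ determined by the multiplicity module of $T_\mu$, restricted to $N_H(T_\mu)$.*

**(d)** *If $Q\le H\le N_G(Q_\delta)$, then such a $T_\mu$, containing $Q_\delta$, exists after replacing $(Q_\delta,H)$ by a $G$-conjugate.*

The case $Q\le H=N_G^K(Q_\delta)$ is [CM, Theorem 6.9]. The conjugation in (d) is the one made in the proof of [CM, Lemma 6.6].

### 1.3. The source algebra criterion

The other main result of [CM] is its Theorem 3.9. Here $M$ is as in §1.1, with no hypothesis on $V$.

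**Theorem B.** *The bimodule $\ddot M$ induces a graded Morita equivalence between $A$ and $A'$ if and only if the following conditions hold.*

1. *$P$ and $P'$ are defect groups of $b$ in $G$ and of $b'$ in $G'$.*
2. *For some local point $\gamma$ of $P$ on $B$, there is an isomorphism of graded $P$-interior algebras*
$$f:A_\gamma\to\big(\operatorname{Ind}_\sigma(S\otimes\operatorname{Res}_{\sigma'}A'_{\gamma'})\big)_{\hat\gamma}.$$
3. *The multiplicity modules of $P_\gamma$ on $B$ and of $P_{\hat\gamma}$ on $\hat B$ are isomorphic, when their twisted group algebras are identified through $(\operatorname{Ind}_P^Gf)_1$.*

### 1.4. Earlier proofs, and what is new

For $\Gamma=1$, the local equivalences are due to Puig [P2] for centralizers and to Puig and Zhou [PZ] for normalizers. X. Hu observed that the latter are graded (see [CM, §1]).

The proof of Theorem A in [CM] passes to source algebras through graded Hecke algebras. It then compares graded fusion groups, applies the extended Brauer quotient, and reconstructs a bimodule using Theorem B. Coconeţ, Marcus and Todea [CMT, Theorem 1.2] extended this method to $H=N_G(Q_\delta)$.

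The simplest earlier argument I know is Huang's [Hg, Theorem 1.2]. It allows any $H$ and also covers stable equivalences, which are not treated here. However, it assumes that $\Gamma=1$ and that $k$ is algebraically closed. It takes three substantial results as input:

* Puig's theorem that the two fusion systems agree and the source is fusion-stable [L, Theorem 9.11.2];
* Linckelmann's results on bimodules over almost source algebras;
* Biland's slash functors for Brauer-friendly modules [Bi].

What is new here is the proof. It uses none of this machinery and no result of [CM]. It defines $Y$ by a formula, and it does not use Theorem B to prove Theorem A. The agreement of the normalizer quotients is a consequence of the Morita property. As a by-product, it treats any $\Gamma$, $k$ and $H$ at once.

We assume the Krull–Schmidt theorem, Mackey's formula, Higman's criterion, lifting of idempotents, and the basic theory of vertices and sources. We also use two textbook facts.

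**(F1)** The defect pointed groups of a primitive $G$-algebra $D$ are its maximal local pointed groups, and they are conjugate. If $P_\gamma$ is one of them and $i\in\gamma$, then $1=\operatorname{Tr}_P^G(xiy)$ for some $x,y\in D^P$. See [T, §18] and [L, Chapter 5]; no hypothesis on $k$ is needed.

**(F2)** If $k$ is algebraically closed and $U$ is an endopermutation $kR$-module, then $\operatorname{End}_k(U)(R)$ is zero or a full matrix algebra. See [D] and [T, §28].

## 2. Two lemmas

Let $L$ be a finite group, $D$ an $L$-algebra, and $R_\varepsilon$ a local pointed group on $D$ with simple quotient $\pi:D^R\to\bar D$. Put
$$\bar N=N_L(R_\varepsilon)/R,\qquad \mathcal T(R_\varepsilon)=\operatorname{Tr}_R^L(D^R\varepsilon D^R).$$
The *multiplicity module* of $R_\varepsilon$ is the simple $\bar D$-module $U_\varepsilon$. It is regarded as a module over the twisted group algebra (in general, a crossed product)
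$$\bigoplus_{n\in\bar N}\{\phi\in\operatorname{End}_k(U_\varepsilon):\phi a={}^na\,\phi\text{ for all }a\in\bar D\}.$$
Its endomorphism ring is $\bar D^{\bar N}$. If $d\in D^L$ is an idempotent with $\pi(d)\ne0$, then $\pi(d)U_\varepsilon$ is the corresponding multiplicity module of $dDd$.

The first lemma is the computation behind the Puig correspondence [T, §§14, 19].

**Lemma 1.** *Suppose that $1_D$ is a sum of relative traces from subgroups of $L$ of order at most $|R|$.*

**(a)** *We have $1\in\operatorname{Tr}_1^{\bar N}(\bar D)$ and $\pi(\mathcal T(R_\varepsilon))=\bar D^{\bar N}$.*

**(b)** *If $|\tilde R|=|R|$ and $\pi(\mathcal T(\tilde R_{\tilde\varepsilon}))\ne0$, then $\tilde R_{\tilde\varepsilon}$ is $L$-conjugate to $R_\varepsilon$.*

**(c)** *Primitive idempotents $d,\hat d$ of $D^L$ with $\pi(d)U_\varepsilon\cong\pi(\hat d)U_\varepsilon\ne0$ are conjugate in $D^L$.*

*Proof.* The map $\pi$ kills traces from proper subgroups of $R$. So for $|\tilde R|\le|R|$ and $a\in D^{\tilde R}$, Mackey's formula gives
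$$\pi(\operatorname{Tr}_{\tilde R}^La)=\sum_{x\in L/\tilde R,\ {}^x\tilde R=R}\pi({}^xa).$$
The group $\bar N$ acts freely on the index set, so this sum lies in $\operatorname{Tr}_1^{\bar N}(\bar D)$. This ideal of $\bar D^{\bar N}$ therefore contains $1$, and equals $\bar D^{\bar N}$.

If $a\in D^{\tilde R}\tilde\varepsilon D^{\tilde R}$, only the terms with ${}^x\tilde\varepsilon=\varepsilon$ survive. This proves (b). For $\tilde R_{\tilde\varepsilon}=R_\varepsilon$, the sum is $\operatorname{Tr}_1^{\bar N}(\pi(a))$, and $\pi(D^R\varepsilon D^R)=\bar D$. This proves (a).

In (c), the idempotents $\pi(d)$ and $\pi(\hat d)$ are nonzero and conjugate in $\bar D^{\bar N}$, which is a quotient of $D^L$ by (a). Hence $d$ and $\hat d$ are conjugate. ∎

The second lemma is a variant of a familiar criterion; compare [P2, Theorem 6.5].

**Lemma 2.** *Let $\Lambda$ and $\Lambda'$ be symmetric $k$-algebras. Let $Y$ be a $(\Lambda,\Lambda')$-bimodule, projective on each side, such that $\Lambda\to\operatorname{End}_{\Lambda'}(Y)$ is onto. Then there are central idempotents $c,c'$ such that $Y=cYc'$ induces a Morita equivalence between $\Lambda c$ and $\Lambda'c'$.*

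*Proof.* In a symmetric algebra, an ideal that is a one-sided direct summand is generated by a central idempotent. Indeed, if $\Lambda f$ is an ideal and $f^2=f$, then $f\Lambda(1-f)=0$. Its dual $(1-f)\Lambda f$ then vanishes too.

The bimodule $Y^*=\operatorname{Hom}_{\Lambda'}(Y,\Lambda')\cong\operatorname{Hom}_k(Y,k)$ is projective on each side. So $\operatorname{End}_{\Lambda'}(Y)=Y\otimes_{\Lambda'}Y^*$ is a projective left $\Lambda$-module, and the given surjection splits. Thus $\operatorname{End}_{\Lambda'}(Y)=\Lambda c$ for a central idempotent $c$.

It follows that the evaluation map $Y^*\otimes_\Lambda Y\to\Lambda'$ becomes bijective under the exact functor $\operatorname{Hom}_{\Lambda'}(Y,-)=-\otimes_{\Lambda'}Y^*$. Its kernel therefore receives no nonzero map from $Y$.

The right module $Y^*\otimes_\Lambda Y$ is a summand of some $Y^n$. Since $\Lambda'$ is symmetric, each of its simple submodules is a quotient of $Y$. So evaluation is injective. Its image is a projective, hence injective, right module, so it equals $\Lambda'c'$ for a central idempotent $c'$. Thus $Y$ is a progenerator for $\Lambda'c'$. ∎

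## 3. Untwisting multiplicity modules

The following is Dade's splitting theorem, of which Puig published a proof [P1]. We prove it directly over any field, without any classification of endopermutation modules. The generic operator $\theta$ and its subquotients come from the theory of Jordan types [FPS, BeP]. Related substitutes for the Brauer functor appear in [HK].

**Proposition 3.** *Let $R$ be a finite normal $p$-subgroup of a possibly infinite group $\mathcal G$. Let $U$ be a $k\mathcal G$-module whose restriction to $R$ is endopermutation. Then there are a $k\mathcal G$-module $U[R]$ and an isomorphism of $\mathcal G$-algebras*
$$\operatorname{End}_k(U)(R)\cong\operatorname{End}_k(U[R])$$
*that matches the images of each element of $C_{\mathcal G}(R)$.*

*Proof.* If the Frattini subgroup $\Phi$ of $R$ is nontrivial, use induction on $|R|$. The $p$-group $\Phi$ acts on $U[\Phi]$ by scalars, hence trivially, and $U[\Phi]$ is an endopermutation module for $R/\Phi$. Take $U[R]=U[\Phi][R/\Phi]$, using transitivity of the Brauer construction on permutation modules.

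So let $R$ be elementary abelian. Let $\Pi=k[t_u:u\in R]$ be a polynomial ring, with fraction field $F$. The group $\mathcal G$ permutes the variables by conjugation. Its diagonal action on $\Pi\otimes U$ commutes with
$$\theta=\sum_{u\in R}t_u(u-1),\qquad\text{and}\qquad\theta^p=0.$$
Define
$$\mathcal L(U)=\ker\theta/\operatorname{im}\theta^{p-1},\qquad U[R]=k\otimes_\Pi\mathcal L(U)^{\vee\vee},$$
where ${}^\vee$ is the $\Pi$-dual and each $t_u$ acts as zero on $k$.

This is a $k$-linear functor on all $kR$-modules, it commutes with field extension, and $\mathcal G$ acts on $U[R]$. We obtain a $\mathcal G$-algebra map $\operatorname{End}_{kR}(U)\to\operatorname{End}_k(U[R])$ that respects $C_{\mathcal G}(R)$. To show that it induces the required isomorphism, we may assume that $k$ is algebraically closed.

By (F2), $\operatorname{Res}_RU=W^n\oplus U'$, where $\operatorname{End}_k(W)(R)=k$ and the summands of $U'$ have proper vertices. The rank of $\mathcal L(U)$ is the number of Jordan blocks of size less than $p$ of $\theta$ on $F\otimes U$. We compute this number in two cases.

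*(i) It is $0$ for a module induced from a maximal subgroup $R_0$.*

Let $J$ be the radical of $FR$. The image of $\theta$ in $J/J^2=F\otimes_{\mathbb F_p}R$ is $\sum t_u\otimes u$, which is not in $F\otimes R_0$. So $\theta$ and $R_0$ generate $FR$. By dimensions, $FR=F[\theta]\otimes FR_0$ and $\dim F[\theta]=p$. Hence modules induced from $R_0$ are free over $F[\theta]$.

*(ii) It is $1$ for $W$.*

The permutation module $\operatorname{End}_k(W)$ is the sum of $k$ and modules induced from proper subgroups. So by (i), $\theta$ has one Jordan block of size $1$ on $F\otimes\operatorname{End}_k(W)$, and all the others have size $p$. If $m$ is the dimension of its kernel, then
$$pm-(\dim W)^2=p-1.$$

The commutative local algebra $\Lambda=k[R\times R]$ acts on $\operatorname{End}_k(W)$, with $l_u=(u,1)$ and $r_u=(1,u)$ acting by left and right multiplication by $u$. The operator just considered, and the commutator with $\theta|_{F\otimes W}$, are respectively
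$$\sum_u t_ur_u^{-1}(l_u-r_u)\qquad\text{and}\qquad\sum_u t_u(l_u-r_u).$$
The $\Lambda$-algebra automorphism $t_u\mapsto t_ur_u^{-1}$ of $\Pi\otimes\Lambda$ sends the second to the first. It is the identity modulo a nilpotent ideal, so it extends to $F\otimes\Lambda$. It thus induces a semilinear automorphism of $(F\otimes\Lambda)\otimes_\Lambda\operatorname{End}_k(W)$ carrying one kernel onto the other. The two kernels have the same length over $F\otimes\Lambda$, and this length is their dimension over $F$.

So $m$ is the dimension of the centralizer of $\theta|_{F\otimes W}$. If this operator has Jordan blocks of sizes $n_1,\dots,n_s\le p$, then $m=\sum_{a,b}\min(n_a,n_b)$. Hence
$$p-1=\sum_{a,b}\min(n_a,n_b)\,\big(p-\max(n_a,n_b)\big).$$
All terms are nonnegative, and they all vanish if every $n_a=p$. Each $n_a<p$ contributes a diagonal term of at least $p-1$. So exactly one $n_a$ is less than $p$, which proves (ii).

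A reflexive module of rank at most one over the factorial ring $\Pi$ is free. By (i), the functor therefore kills $U'$. It also kills traces from proper subgroups, since these factor through induced modules. By (ii), $\dim U[R]=n$. We obtain a unital map
$$M_n(k)=\operatorname{End}_k(U)(R)\to\operatorname{End}_k(U[R])=M_n(k),$$
which must be bijective. ∎

The Brauer quotient of a permutation module over $\mathcal O$ equals that of its reduction to $k$. So Proposition 3 gives the module $V_Q$ of §1.2. It is unique because a $p$-group has no nontrivial homomorphism to $k^\times$. Since $S(R)$ is simple, $W$ exists and is unique.

**The multiplicity functor.** Let $\Sigma$ be the group of pairs $(\varphi,s)\in\operatorname{Aut}(R)\times GL(W)$ such that $sus^{-1}=\varphi(u)$ on $W$ for all $u\in R$. Apply Proposition 3 to $R\rtimes\Sigma$ acting on $k\otimes W$. Since $\operatorname{End}_{\mathcal OR}(W)$ is local, its residue ring is $k$, and $(k\otimes W)[R]$ is a line. This line gives a character $\lambda:\Sigma\to k^\times$ such that $\lambda(1,s)$ is the residue of $s$.

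For any $\mathcal OR$-module $U$, put
$$U\langle W\rangle=\operatorname{Hom}_{\mathcal OR}(W,U)\big/\{\text{maps that are not split injective}\}.$$
This is an additive functor, and $\dim_kU\langle W\rangle$ is the multiplicity of $W$ in $U$. When this is nonzero, $\operatorname{End}_{\mathcal OR}(U)\to\operatorname{End}_k(U\langle W\rangle)$ is the simple quotient belonging to $W$.

Suppose that $U$ is a module for a group $I\trianglerighteq R$ that fixes the isomorphism class of $W$. For $x\in I$, let $c_x$ be conjugation by $x$ on $R$, choose $(c_x,s)\in\Sigma$, and set
$$x[f]=\lambda(c_x,s)\,[xfs^{-1}].$$
The factor $\lambda$ makes this independent of $s$. So $U\mapsto U\langle W\rangle$ is a functor from $\mathcal OI$-modules to $kI$-modules, and the simple quotient map is $I$-equivariant. An element $x$ centralizing $R$ acts by $x[f]=[xf]$.

We need one example. If $R\le R_1\le N_{\ddot P}(R)$ and $U$ is an $\mathcal OR_1$-module, then
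$$(U\otimes\mathcal ON')\langle W\rangle=U\langle W\rangle\otimes kC'=\operatorname{Ind}_{R_1}^{R_1C'}U\langle W\rangle.\tag{3}$$
Indeed, $R$ fixes $C'$ pointwise, and $U\otimes\mathcal O[N'\setminus C']$ is a sum of modules induced from proper subgroups of $R$.

## 4. Proof of Theorem A

The summand $W$ of $\operatorname{Res}_RM$ defines a local point $\varepsilon$ of $R$ on $E$. Put
$$I=N_{\ddot G}(R_\varepsilon),\qquad Y_0=M\langle W\rangle,\qquad \boxed{Y=e\,M\langle W\rangle.}$$
Then $Y_0$ is a $kI$-module, and $I$ contains $C\times C'$ and $N_{\ddot P}(R)$. Let $\pi:E^R\to\operatorname{End}_k(Y_0)$ be the simple quotient. Since $\pi$ kills proper traces, an element $a\in B^Q$ acts on $Y_0$ as $\bar a=\operatorname{Br}_Q(a)\in kC$. We use the same notation on the primed side.

**Step 1: the Morita property.** Let $L=RN'$, the preimage of $Q$ in $\ddot G$. Since $R\cap N'=1$, we have $N_L(R)=R\times C'$. Also
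$$E^L=(E^{N'})^Q=B^Q.$$
By Mackey's formula, $1\in E^L$ is a sum of traces from subgroups $L\cap{}^x\ddot P$ with $x\in\ddot G$. These meet $N'$ trivially, so they have order at most $|R|$. Hence Lemma 1 applies to the $L$-algebra $E$, with $\bar N=C'$.

Lemma 1(a) says that $Y_0$ is projective over $kC'$ and that $kC\to\operatorname{End}_{kC'}(Y_0)$ is onto. By symmetry, $Y_0$ is projective over $kC$. By Lemma 2, $Y_0$ induces a Morita equivalence between a sum of blocks of $kC$ and a sum of blocks of $kC'$.

**Step 2: the points correspond.** Take $j\in\delta$ with $j=iji$. By (1) and Krull–Schmidt,
$$jM\mid W_1\otimes j'B'\mid\operatorname{Ind}_R^LW_1$$
for an indecomposable $W_1\mid\operatorname{Res}_RV$ and a primitive idempotent $j'\in(i'B'i')^{Q'}$. Since $\delta$ is local, (H) shows that $R$ is a vertex of $jM$ and $W_1$ is a source. So $W_1\cong W$, condition (2) holds, and $\bar jY_0=(jM)\langle W\rangle\ne0$.

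Apply $\langle W\rangle$ to (2) and use (3). This gives $\bar jY_0\mid\bar j'kC'$. As $\bar j'$ is zero or primitive, we obtain
$$\bar jY_0\cong\bar j'kC'.\tag{4}$$
Thus the point $\delta'$ of $j'$ is local and is uniquely determined by (2). By (4) and Step 1, $Y=eY_0=Y_0e'$ induces a Morita equivalence between $kCe$ and $kC'e'$.

**Step 3: the normalizers correspond.** This is a Frattini argument; compare [BP] for the $p$-permutation case.

By Lemma 1(a), there is $z\in\mathcal T(R_\varepsilon)\subseteq B^Q$ with $\pi(z)=1$. Since $kCe$ acts faithfully on $Y$, we have $\bar ze=e$.

Let $g\in N_G(Q,e)$ and lift it to $x\in\ddot G$. Then ${}^g\bar z\,e=e$, so $\pi({}^xz)\ne0$. But $x$ normalizes $L$, so ${}^xz\in\mathcal T({}^x(R_\varepsilon))$. By Lemma 1(b), ${}^x(R_\varepsilon)$ is conjugate to $R_\varepsilon$ under $L=N'R$, and hence under $N'$. So $g$ has a lift in $I$.

The lifts of $g$ in $N_{\ddot G}(R)$ form a coset of $C'\le I$. Therefore $\ddot H\le I$, and $\ddot H$ stabilizes $Y$. The projections $\ddot H\to H$ and $\ddot H\to H'$ are onto, with kernels $C'$ and $C$. So $\ddot H$ is the fibre product over
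$$H/C\cong\ddot H/(C\times C')\cong H'/C'.$$

By symmetry, each element of $N_{G'}(Q',e')$ also lifts to $I$. For $(g,g')\in I$ we have three equivalences.

* $g$ fixes $e$ if and only if $g'$ fixes $e'$, because $eY_0=Y_0e'\ne0$.
* $g$ fixes $\delta$ if and only if $g'$ fixes $\delta'$, by (4) and Step 1.
* $[g,Q]\le N$ if and only if $[g',Q']\le N'$, because $\omega(g)=\omega'(g')$ and $\omega(Q)=\omega'(Q')$.

This proves (a). The $k\ddot H$-module $Y$ is indecomposable, since it is a Morita bimodule between blocks. By (M) applied to $Y$, the bimodule $\operatorname{Ind}_{\ddot H}^{H\times H'}Y$ induces an $H/C$-graded Morita equivalence between $kHe$ and $kH'e'$.

**Step 4: the equivalence is basic.** It suffices to show that $Y$ is a summand of a sum of modules induced from endopermutation modules of $p$-subgroups. This property passes to subgroups by Mackey's formula. So we may take $H=N_G(Q,e)$, and then $R\trianglelefteq\ddot H$.

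The module $\operatorname{Res}_{\ddot H}M$ is a summand of a sum of modules $\operatorname{Ind}_{P_1}^{\ddot H}U$, with $P_1$ a $p$-group and $U$ endopermutation. The functor $\langle W\rangle$ kills such a module if $R\not\le P_1$. Otherwise, by additivity, it gives $\operatorname{Ind}_{P_1}^{\ddot H}(U\langle W\rangle)$.

If $U\langle W\rangle\neq0$, its endomorphism algebra is $\operatorname{End}_{\mathcal O}(U)(R)$, because the latter is simple. So $U\langle W\rangle$ is endopermutation. This proves (b).

**Step 5: the vertex and the multiplicity module.** Let $T_\mu$ be as in (c). Then $\ddot T\le\ddot H$, and $\ddot TC'$ is the preimage of $T$ in $\ddot H$. Take $l\in\mu$ with $l=ili$. By (1), $lM\mid V\otimes\mathcal ON'$ as $\ddot TN'$-modules. Since $V\langle W\rangle=V_Q$, formula (3) gives
$$\bar lY\mid\operatorname{Ind}_{\ddot T}^{\ddot TC'}V_Q.$$
By (F1), $e=\operatorname{Tr}_T^H(x\bar ly)$ with $x,y\in(kCe)^T$. So $\mathrm{id}_Y$ is the trace from $\ddot TC'$ of a map that factors through $\bar lY$. Hence
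$$Y\mid\operatorname{Ind}_{\ddot TC'}^{\ddot H}(\bar lY)\mid\operatorname{Ind}_{\ddot T}^{\ddot H}V_Q.$$
By (H) applied to $Y$, the group $\ddot T$ is a vertex.

The identity of the $H$-algebra $D=\operatorname{End}_{kC'}(\operatorname{Ind}_{\ddot T}^{\ddot H}V_Q)$ is a trace from $T$. If $d\in D^H$ projects onto $Y$, then $dDd=kCe$. So the multiplicity module cut out by $d$ at $T_{\operatorname{Br}_Q(\mu)}$ is the one on $kCe$. The map $\operatorname{Br}_Q:(\mathcal ON)^T\to(kC)^T$ is onto, so this is the multiplicity module of $T_\mu$ restricted to $N_H(T_\mu)$. By Lemma 1(c), it determines $Y$ among the indecomposable summands of $\operatorname{Ind}_{\ddot T}^{\ddot H}V_Q$. This proves (c).

For (d), let $T_\nu$ be any defect pointed group of the $H$-algebra $kCe$. The normal $p$-subgroup $Q$ acts trivially on $kC$, so $Q\le T$. Lift $\nu$ through $\operatorname{Br}_Q$ to a point $\mu$ of $T$ on $B$; it is local because $\nu$ is.

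By (F1), some $H$-conjugate of $\nu$ has nonzero image in the simple quotient of $kCe$ belonging to $\delta$. Since $H$ fixes $\delta$, so does $\nu$ itself. This says that $Q_\delta\le T_\mu$. Finally, (F1) lets us conjugate $T_\mu$ into $P_\gamma$. ∎

## 5. Proof of Theorem B

**The target of $f$ is $\hat A_{\hat\gamma}$.** The right $A'$-module $U=V\otimes i'A'$ is projective, with endomorphism algebra $S\otimes A'_{\gamma'}$. By the definition of induction along the surjection $\sigma$,
$$\operatorname{Ind}_\sigma(S\otimes A'_{\gamma'})=(\mathcal O\otimes_{\mathcal OZ}\operatorname{End}_{A'}U)^Z=\operatorname{Hom}_{A'}(U,U_Z)^Z=\operatorname{End}_{A'}(U_Z).$$
By (1), the graded $(\mathcal OP,A')$-bimodule $X\otimes_{B'}A'$ is a summand of both $U_Z$ and $\ddot M$. In each, it is the summand given by $\hat\gamma$. So the target of $f$ is $\operatorname{End}_{A'}(X\otimes_{B'}A')=\hat A_{\hat\gamma}$.

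**Necessity.** If $\ddot M$ induces a Morita equivalence, the structural map identifies $A$ with $\hat A$ as graded $G$-interior algebras. By (H), $P$ is a defect group of $b$. By symmetry, $P'$ is a defect group of $b'$. Conditions 2 and 3 hold with $\gamma=\hat\gamma$ and $f=\mathrm{id}$.

**Sufficiency.** We first write down Puig's canonical embedding, through which $\operatorname{Ind}_P^Gf$ compares the multiplicity modules. By conditions 1 and 2, $P_\gamma$ is a defect pointed group of $B$. Write $1=\operatorname{Tr}_P^G(xiy)$ with $i\in\gamma$ and $x,y\in B^P$. The maps
$$a\mapsto\sum_{g\in G/P}g\otimes iyg^{-1}a,\qquad g\otimes a\mapsto gxa$$
exhibit $A$ as a summand of the graded $(\mathcal OG,A)$-bimodule $\mathcal OG\otimes_{\mathcal OP}iA$.

The algebra of $A$-endomorphisms of this bimodule is $D=\operatorname{Ind}_P^G(A_\gamma)$. So $A\cong dDd$ as graded $G$-interior algebras, for a primitive idempotent $d\in(D_1)^G$. The point $\gamma$ becomes the point $\varepsilon$ of $1\otimes i\otimes1\in(D_1)^P$, since both correspond to the summand $iA$. Also $1_D=\operatorname{Tr}_P^G(1\otimes i\otimes1)$.

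Do the same for $\hat A$ and $P_{\hat\gamma}$, and identify the two induced algebras through $\operatorname{Ind}_P^Gf$. Then $\hat A\cong\hat dD\hat d$ for a primitive idempotent $\hat d\in(D_1)^G$, and $\hat\gamma$ also becomes $\varepsilon$. Condition 3 says that
$$\pi(d)U_\varepsilon\cong\pi(\hat d)U_\varepsilon.$$
By Lemma 1(c), $d$ and $\hat d$ are conjugate in $(D_1)^G$. Hence $A\cong\hat A$ as graded $G$-interior algebras. Since $A$ is spanned by the image of $G$, this isomorphism is the structural map.

Thus $B\to\operatorname{End}_{B'}(M)$ is bijective. As $M$ is projective over $B'$, the same holds after reduction to $k$. The algebra $k\otimes B'$ is a single block, so Lemma 2 shows that $k\otimes M$ is a progenerator for it. Hence $M$ is a progenerator for $B'$, and (M) completes the proof. ∎
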